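\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\tO}{\tilde O}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
\LARGE\textbf{A short proof of disk stability for regularized Hastings--Levitov aggregation}
\end{center}
\begin{center}
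Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Norris, Silvestri and Turner showed that regularized ALE$(\alpha,\eta)$ clusters with $\zeta=\alpha+\eta\le1$ converge to disks in the small-particle limit, with Gaussian fluctuations. We give a short, self-contained proof of these results, including the error bounds and the discrete-time versions. The logarithm of the cluster map is cut into dyadic blocks of Laurent coefficients. High blocks are negligible by Carath\'eodory's inequality. The others are controlled pathwise from a modulus of continuity for one martingale. The same argument serves for all $\zeta\le1$, and at $\zeta=1$ it needs less regularization than the original one.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Aggregation by conformal maps}
A planar cluster can be described by the conformal map $\Phi$ from $D_0=\{|z|>1\}$ to its exterior. Attaching a particle then amounts to composing $\Phi$ with a map close to the identity. This idea, due to Hastings and Levitov \cite{HL} and Carleson and Makarov \cite{CM}, gives off-lattice analogues of diffusion-limited aggregation and of the Eden model. In the ALE$(\alpha,\eta)$ family, the capacity of a new particle is weighted by $|\Phi'|^{-\alpha}$ and its rate of arrival by $|\Phi'|^{-\eta}$. The derivative is read at a small distance $\sigma$ from the unit circle.

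When $\alpha+\eta\le1$, this feedback does not amplify small perturbations of a disk. Norris, Silvestri and Turner \cite{NST2} turned this linear stability into a scaling limit, valid when $\sigma$ is a suitable power of the particle size. Our purpose is to prove their theorems more simply.

\subsection{Statement of results}
For each $a>0$, let $P^{(a)}\subseteq D_0$ be a particle of capacity $a$. This means that $\{|z|\le1\}\cup P^{(a)}$ is compact and simply connected, and that there is a conformal isomorphism $F_a:D_0\to D_0\setminus P^{(a)}$ with $F_a(z)/z\to e^a$ at $\infty$. As in \cite{NST2}, we suppose that, for some $\Lambda\ge1$ and all $a'<a$,
\begin{equation}\label{PART}
P^{(a')}\subseteq P^{(a)},\qquad \sup_{z\in P^{(a)}}|z-1|\le\Lambda\sup_{z\in P^{(a)}}(|z|-1).
\end{equation}
Let $\alpha,\eta\in\R$ and $c,\sigma>0$. The ALE$(\alpha,\eta)$ process $(\Phi_t)_{t\ge0}$ is the Markov chain with $\Phi_0(z)=z$ which jumps from $\Phi_t$ to the map $z\mapsto\Phi_t(e^{i\theta}F_{a_t(\theta)}(e^{-i\theta}z))$ at rate $\lambda_t(\theta)\,d\theta/(2\pi)$, where
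\[
a_t(\theta)=c\,|\Phi_t'(e^{\sigma+i\theta})|^{-\alpha},\qquad \lambda_t(\theta)=c^{-1}|\Phi_t'(e^{\sigma+i\theta})|^{-\eta}.
\]
It is defined up to a possible explosion time. Any assertion about $t\le T$ below includes the absence of explosion by time $T$. Put
\[
\cT_t=\log\Phi_t'(\infty),\qquad \hat\Phi_t=e^{-\cT_t}\Phi_t,\qquad \zeta=\alpha+\eta,\qquad \bs=\min\{\sigma,1\}.
\]
The limiting capacity solves $\dot\tau_t=e^{-\zeta\tau_t}$ with $\tau_0=0$. Thus $\tau_t=\zeta^{-1}\log(1+\zeta t)$, read as $t$ if $\zeta=0$. It is defined for $t<t_\zeta$, where $t_\zeta=\infty$ if $\zeta\ge0$ and $t_\zeta=1/|\zeta|$ otherwise. We will assume that
\begin{equation}\label{SIG}
\sigma\ge c^{1/2-\ve}\ \text{ if $\zeta<1$},\qquad \sigma\ge c^{1/3-\ve}\ \text{ if $\zeta=1$}.
\end{equation}
Set $A(z)=1$ if $\zeta<1$, and $A(z)=\min\{(|z|/(|z|-1))^{1/2},\,\bs^{-1/4}\}$ if $\zeta=1$.

\begin{theorem}\label{DISK}
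Let $\zeta\le1$, $\ve\in(0,1/2]$, $\nu\in(0,\ve/4]$, $m\in\N$ and $T\in[0,t_\zeta)$. There exists $C=C(\alpha,\eta,\Lambda,\ve,\nu,m,T)<\infty$ such that, if $c\le1/C$ and \eqref{SIG} holds, then with probability greater than $1-c^m$ we have, for all $t\le T$ and $|z|\ge1+c^{1/2-\ve}$,
\[
|\cT_t-\tau_t|\le C\left(c^{1/2-\nu}+\frac{c^{1-4\nu}}{\bs^2}\right),\qquad
|\hat\Phi_t(z)-z|\le C\left(c^{1/2-\nu}A(z)+\frac{c^{1-4\nu}}{\bs^2}\right).
\]
\end{theorem}

Write $\cT_j^\disc$ and $\hat\Phi_j^\disc$ for the values of $\cT$ and $\hat\Phi$ after $j$ jumps. Put $\tau_j^\disc=\alpha^{-1}\log(1+\alpha cj)$, read as $cj$ if $\alpha=0$. Let $n_\alpha=\infty$ if $\alpha\ge0$ and $n_\alpha=1/|\alpha|$ otherwise.

\begin{theorem}\label{DISC}
Let $\zeta,\ve,\nu,m$ be as above and let $N\in[0,n_\alpha)$. There exists $C=C(\alpha,\eta,\Lambda,\ve,\nu,m,N)<\infty$ such that, if $c\le1/C$ and \eqref{SIG} holds, then with probability greater than $1-c^m$ we have, for all $j\le N/c$ and $|z|\ge1+c^{1/2-\ve}$,
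\[
|\cT^\disc_j-\tau^\disc_j|\le\frac{Cc^{1-4\nu}}{\bs^2},\qquad
|\hat\Phi^\disc_j(z)-z|\le C\left(c^{1/2-\nu}A(z)+\frac{c^{1-4\nu}}{\bs^2}\right).
\]
\end{theorem}

To describe the fluctuations, let $\cH$ be the space of holomorphic functions on $D_0$ that are bounded at $\infty$, with uniform convergence on each set $\{|z|\ge\rho\}$, $\rho>1$. Take a real Brownian motion $B$ and complex Brownian motions $B(k)$, $k\ge0$, all independent, with $\E|B_t(k)|^2=2t$. Starting from $0$, solve
\begin{align*}
d\Gamma_t^\cp&=e^{-(\alpha+\eta/2)\tau_t}\,dB_t-\zeta\,\Gamma_t^\cp\,d\tau_t,\\
d\Gamma_t(k)&=\sqrt2\,e^{-(\alpha+\eta/2)\tau_t}\,dB_t(k)-(1+(1-\zeta)k)\,\Gamma_t(k)\,d\tau_t,\\
d\Gamma^\disc_u(k)&=(1+\alpha u)^{-1}\big(\sqrt2\,dB_u(k)-(1+(1-\zeta)k)\,\Gamma^\disc_u(k)\,du\big).
\end{align*}
Put $\hat\Gamma_t(z)=\sum_{k\ge0}\Gamma_t(k)z^{-k}$ and $\hat\Gamma^\disc_u(z)=\sum_{k\ge0}\Gamma^\disc_u(k)z^{-k}$. Convergence of these series is checked in Section \ref{FL}.

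\begin{theorem}\label{FLUCT}
Let $\zeta\le1$, $T\in[0,t_\zeta)$ and $\ve'>0$. As $c\to0$ and $\sigma\to0$ with $\sigma\ge c^{1/4-\ve'}$,
\[
c^{-1/2}\big(\hat\Phi_t(z)-z,\ \cT_t-\tau_t\big)_{t\le T}\to(\hat\Gamma_t,\Gamma_t^\cp)_{t\le T}\quad\text{weakly in }D([0,T],\cH\times\R).
\]
\end{theorem}

\begin{theorem}\label{DISCFLUCT}
Let $\zeta\le1$ and $N\in[0,n_\alpha)$. In the same limit,
\[
c^{-1/2}\big(\hat\Phi^\disc_{\lfloor u/c\rfloor}(z)-z\big)_{u\le N}\to(\hat\Gamma^\disc_u)_{u\le N}\quad\text{weakly in }D([0,N],\cH).
\]
\end{theorem}

\subsection{Commentary and earlier work}
For $\alpha=\eta=0$, the disk limit is due to Norris and Turner \cite{NT} and the fluctuation limit to Silvestri \cite{Sil}. Johansson Viklund, Sola and Turner \cite{JST} obtained disks for $\alpha>0$, $\eta=0$ when $\sigma$ decays logarithmically. The ALE family was introduced by Sola, Turner and Viklund \cite{STV}. The closest works to ours are those of Norris, Silvestri and Turner, who treated polynomially small $\sigma$, first for $\alpha=0$ \cite{NST1} and then in general \cite{NST2}. We know of no other proof in this regime.

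Since $1/\bs\le e^\sigma/(e^\sigma-1)$, our four theorems contain Theorems 1.1--1.4 of \cite{NST2}. For $\zeta<1$ the statements are equivalent. For $\zeta=1$, the bulk limit in \cite{NST2} requires $\sigma\ge c^{1/5-\ve}$ and $|z|\ge1+c^{1/5-\ve}$ and has $\bs^{-3}$ in place of $\bs^{-2}$, and the fluctuation limit requires $\sigma\ge c^{1/6-\ve}$. These comparisons are with the preprint of May 2021. We recall that the journal version improves the exponents $1/5$ and $1/6$ to $1/3$ and $1/5$, but have not verified this. The exponent $1/3$ was already suggested in \cite{NST1}, and we claim no priority for it.

From \cite{NST1,NST2} we take the plan of linearizing about the disk, applying variation of constants, and stopping the process when it strays. We also follow them in the form of the particle estimate and its proof by factorization of nested maps, and in using a crude deterministic bound to offset a loss of derivatives. None of their results is assumed. Their implementation estimates $L^p$-norms of stochastic integrals which contain the linearized semigroup. It relies on the Marcinkiewicz multiplier theorem, a Taylor expansion of order about $1/\ve$, and an iteration over radii. Three changes make these unnecessary.

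First, we use $\log(\Phi_t(z)/z)$, as was done for $\alpha=\eta=0$ in \cite{NT,Sil}. This single function carries both capacity and shape. Its real part is nonnegative, so its Laurent coefficients are bounded by twice the capacity. Hence only finitely many frequencies matter, and on these, differentiation is a bounded operation.

Second, we group the frequencies into dyadic blocks, as is usual for parabolic equations \cite{BCD}. Each block relaxes at essentially one rate, and Abel summation bounds the semigroup in the supremum norm. This costs a logarithm, which the theorems can afford.

Third, we integrate the stochastic convolution by parts, another standard device \cite{DZ}. The semigroup then never enters a martingale estimate. For Theorem \ref{DISK}, probability is needed only to bound the increments of the compensated sum of jumps.

\subsection{Plan of the paper}
Section \ref{LIN} sets up the coordinates and the linear estimates. Section \ref{INT} introduces the stopping time and the interpolation formula, whose two inputs are estimated in Section \ref{EST}. Theorems \ref{DISK} and \ref{DISC} are proved in Section \ref{BULK}, and Theorems \ref{FLUCT} and \ref{DISCFLUCT} in Section \ref{FL}. The Appendix, which uses only Section \ref{COORD}, contains the particle estimate and two elementary inequalities.

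\section{Linearized dynamics}\label{LIN}

\subsection{Logarithmic coordinates}\label{COORD}
For $g\in\cH$ and $r>0$, write
\[
g(z)=\sum_{k\ge0}g[k]z^{-k},\qquad Dg(z)=zg'(z),\qquad \|g\|_r=\sup_{|z|\ge e^r}|g(z)|.
\]
The supremum is attained on $\{|z|=e^r\}$, and $|g[k]|\le e^{kr}\|g\|_r$. The letter $n$ always denotes one of $1,2,4,8,\dots$. Define
\[
I_1=\{0,1\},\qquad I_n=\{n,\dots,2n-1\}\ \ (n\ge2),\qquad \Delta_ng(z)=\sum_{k\in I_n}g[k]z^{-k}.
\]
We write $\fint$ for the average over $\theta\in[0,2\pi)$ and set
\[
H(z)=\frac{z+1}{z-1}=1+2\sum_{k\ge1}z^{-k},\qquad w(z)=\frac1{|1-1/z|}.
\]
Then $|H|\le2w$ and, for $|z|=e^r$ with $r\in(0,1]$,
\begin{equation}\label{W}
w(z)\le\frac Cr,\qquad \fint w(e^{-i\theta}z)^2d\theta\le\frac Cr,\qquad \fint w(e^{-i\theta}z)\,d\theta\le C\log\frac2r.
\end{equation}

Let $F:D_0\to D_0$ be univalent with $F(z)/z\to e^a$ at $\infty$, where $a$ is real. By Schwarz's lemma, $|F(z)|\ge|z|$. So Herglotz's theorem gives a positive measure $\mu$ of mass $a$ with
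\begin{equation}\label{HERG}
\log\frac{F(z)}z=\int H(e^{-i\theta}z)\,\mu(d\theta).
\end{equation}
We put $f_a(z)=\log(F_a(z)/z)$ and take as our unknown
\[
\psi_t(z)=\log\frac{\Phi_t(z)}z-\tau_t.
\]
The original quantities are recovered by
\begin{equation}\label{BACK}
\cT_t-\tau_t=\psi_t[0],\qquad \hat\Phi_t(z)=ze^{\psi_t(z)-\psi_t[0]},\qquad \Phi_t'=e^{\tau_t+\psi_t}(1+D\psi_t).
\end{equation}
Applying \eqref{HERG} to $\Phi_t$ gives Carath\'eodory's inequality
\begin{equation}\label{CARA}
|\psi_t[k]|\le2\cT_t\qquad(k\ge1).
\end{equation}

\subsection{Scales and conventions}
Fix the parameters of Theorem \ref{DISK} and assume \eqref{SIG}. Constants $C$ may depend on these parameters, but not on $c$ or $\sigma$, and $c$ is always small enough in terms of the same parameters. Put $L=\log(1/c)$. We write $X\lesssim Y$, or $X=\tO(Y)$, when $|X|\le CL^CY$. Set
\[
h=\tfrac12c^{1/2-\ve},\qquad b=c^{1/2-\nu},\qquad \delta=b/\bs,\qquad \cN=\{n:n\le L^2/h\}.
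\]
Then
\begin{equation}\label{SCALES}
\sqrt c\le h\le\bs,\qquad \sqrt c\le b\le\delta\le b/h=2c^{\ve-\nu}.
\end{equation}
The next lemma shows that the blocks in $\cN$ control a function with bounded coefficients, together with its derivatives, with no loss of radius.

\begin{lemma}\label{SUM}
Suppose that $|g[k]|\le C$ for all $k$. Then, for $r\in[h,1]$ and $j\in\{0,1,2\}$,
\[
\|D^jg\|_r\lesssim c+\max_{n\le L^2/r}n^j\|\Delta_ng\|_h.
\]
\end{lemma}
\begin{proof}
The blocks with $n>L^2/r$ contribute at most
\[
C\sum_{k>L^2/r}k^2e^{-kr}\le Cr^{-3}e^{-L^2/2}\le c.
\]
There are at most $CL$ other blocks. For each, Lemma \ref{MULT} applied to $\Delta_ng$ with $m_k=(-k)^j$ gives $\|D^j\Delta_ng\|_r\lesssim n^j\|\Delta_ng\|_h$.
\end{proof}

\subsection{Decay of a dyadic block}
We will see in Lemma \ref{DRIFT} that the drift of $\psi_t$ is close to $-\dot\tau_tQ\psi_t$, where
\[
Qg(z)=-Dg(z)+\zeta(g+Dg)(e^\sigma z).
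\]
This is the linearized Loewner--Kufarev operator of \cite{NST2} in our coordinates. It multiplies $g[k]$ by
\[
q(k)=1+(k-1)(1-\zeta e^{-\sigma k}).
\]
Note that $q(0)=\zeta$ and $q(k)\ge1$ for $k\ge1$. Let $P_{t,s}$ be the operator that multiplies $g[k]$ by $e^{-(\tau_t-\tau_s)q(k)}$. The typical size of $q$ on $I_n$ is
\[
\kappa_n=\begin{cases}n,&\text{if $\zeta<1$},\\ 1+n\min\{1,\bs n\},&\text{if $\zeta=1$}.\end{cases}
\]
In both cases,
\begin{equation}\label{KAPPA}
1\le\kappa_n\le2n,\qquad \frac n{\kappa_n}\le\max\Big\{1,\frac1{\bs n}\Big\},\qquad \frac\delta{\kappa_n}\le\frac{c^{\ve-\nu}}n.
\end{equation}
Only the last inequality for $\zeta=1$ needs comment. In that case $\kappa_n\ge n\sqrt{\bs}$, and \eqref{SIG} gives $\delta/\sqrt{\bs}=c^{1/2-\nu}\bs^{-3/2}\le c^{\ve-\nu}$.

\begin{lemma}\label{DECAY}
For $g\in\cH$, $n\in\cN$, $j\in\{0,1\}$ and $0\le s\le t\le T$,
\[
\|Q^jP_{t,s}\Delta_ng\|_h\lesssim\kappa_n^j\,e^{-\kappa_n(t-s)/C}\,\|g\|_{h+1/n}.
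\]
\end{lemma}
\begin{proof}
Put $x=\tau_t-\tau_s$, so that $(t-s)/C\le x\le C$. By Lemma \ref{MULT}, it suffices to bound the maximum and the total variation of $q^je^{-xq}$ on $I_n$ by $C\kappa_n^je^{-x\kappa_n/C}$. This is trivial for $n=1$. For $n\ge2$ and real $y\in[n,2n]$, the factor $1-\zeta e^{-\sigma y}$ is comparable to $1$ if $\zeta<1$, and to $\min\{1,\bs n\}$ if $\zeta=1$. Also $\sigma ye^{-\sigma y}\le\min\{1,\sigma y\}$. Hence
\[
\kappa_n/C\le q(y)\le C\kappa_n,\qquad |q'(y)|\le C\kappa_n/n.
\]
So the maximum and the variation are at most $C\kappa_n^j(1+x\kappa_n)e^{-x\kappa_n/C}$. The factor $1+x\kappa_n$ is absorbed by enlarging $C$.
\end{proof}

\section{Interpolation formula}\label{INT}

\subsection{The stopped process}
Define
\[
S=T\wedge\inf\{t\ge0:\|\Delta_n\psi_t\|_h>b+\delta/n\text{ for some }n\in\cN\}.
\]
Let $t<S$. Then $|\psi_t[0]|\le\|\Delta_1\psi_t\|_h\le2\delta$, so $\cT_t\le C$, and by \eqref{CARA} we may apply Lemma \ref{SUM} to $\psi_t$. For $r\in[h,\bs]$ we have $\delta\le b/r$, so we obtain
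\begin{equation}\label{APR}
\|\psi_t\|_h\lesssim\delta,\qquad \|D\psi_t\|_r\lesssim b/r,\qquad \|D^2\psi_t\|_r\lesssim b/r^2.
\end{equation}
In particular, $\|D\psi_t\|_h\le1$ by \eqref{SCALES}, and $\|D\psi_t\|_{\bs}\lesssim\delta$. Put $u_t=\psi_t+D\psi_t$. Then $\|u_t\|_\sigma\lesssim\delta$ and, by \eqref{BACK},
\begin{equation}\label{FEED}
\log|\Phi_t'(e^{\sigma+i\theta})|=\tau_t+\re u_t(e^{\sigma+i\theta})+\tO(\delta^2).
\end{equation}
Therefore, with $\bar a_t=ce^{-\alpha\tau_t}$ and $\bar\lambda_t=c^{-1}e^{-\eta\tau_t}$,
\begin{equation}\label{RATES}
a_t(\theta)=\bar a_t(1+\tO(\delta)),\qquad \lambda_t(\theta)=\bar\lambda_t(1+\tO(\delta)).
\end{equation}
The total jump rate before $S$ is thus at most $C/c$, so there is no explosion by time $S$.

A particle attached at angle $\theta$ changes $\psi_t(z)$ by
\[
J_t(\theta,z)=\ell+\psi_t(ze^\ell)-\psi_t(z),\qquad\text{where }\ell=\ell_t(\theta,z)=f_{a_t(\theta)}(e^{-i\theta}z).
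\]
Let $t<S$ and $|z|=e^r$ with $r\ge h$. Since $\sqrt c/h\to0$, Proposition \ref{PARTICLE} applies at $e^{-i\theta}z$ to all capacities up to $Cc$. Since $\re\ell\ge0$, the path $(ze^{s\ell})_{0\le s\le1}$ stays in $\{|z|\ge e^r\}$. Taylor's formula along this path gives
\begin{equation}\label{JUMP}
|J_t(\theta,z)|\le2|\ell|\le Cc\,w(e^{-i\theta}z),\qquad |J_t(\theta,z)-\ell(1+D\psi_t(z))|\le|\ell|^2\|D^2\psi_t\|_r.
\end{equation}

\subsection{Variation of constants}
Define
\[
\beta_t(z)=\fint J_t(\theta,z)\lambda_t(\theta)\,d\theta,\qquad
M_t=\sum_{s\le t\wedge S}(\psi_s-\psi_{s-})-\int_0^{t\wedge S}\beta_s\,ds,
\]
and let $R_t=\beta_t-\dot\tau_t+\dot\tau_tQ\psi_t$. Then $M_t\in\cH$ and, for each $z$, the process $M_t(z)$ is a martingale.

\begin{proposition}\label{DUH}
For $t\le S$, the following identity holds for each Laurent coefficient:
\[
\psi_t=P_{t,0}M_t+\int_0^t\dot\tau_s\,QP_{t,s}(M_t-M_s)\,ds+\int_0^tP_{t,s}R_s\,ds.
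\]
\end{proposition}
\begin{proof}
By definition, $\psi_t=M_t+\int_0^t(R_s-\dot\tau_sQ\psi_s)\,ds$. For each coefficient this is a scalar linear equation, with solution
\[
\psi_t=M_t-\int_0^t\dot\tau_s\,QP_{t,s}M_s\,ds+\int_0^tP_{t,s}R_s\,ds.
\]
Now use $1=P_{t,0}+\int_0^t\dot\tau_s\,QP_{t,s}\,ds$ in the first term.
\end{proof}

\section{Estimates for the martingale and the drift}\label{EST}

\subsection{The martingale term}
At distance $1/n$ from the unit circle, $M$ gains variance at rate about $cn$. During the relaxation time $1/\kappa_n$ it should therefore move by about
\[
\omega_n=\sqrt{cn/\kappa_n}.
\]

\begin{lemma}\label{MART}
There is an event $\Omega_0$ of probability at least $1-c^{m+2}$ on which, for all $n\in\cN$ and $0\le s\le t\le T$,
\[
\|M_t-M_s\|_{h+1/n}\lesssim\omega_n(1+\kappa_n(t-s)).
\]
\end{lemma}
\begin{proof}
Fix $n\in\cN$ and an interval $[s,s']\subseteq[0,T]$ of length at most $1/\kappa_n$. Let $|z|=e^r$, where $r=h+1/(2n)$. By \eqref{W}, \eqref{RATES} and \eqref{JUMP}, the jumps of $M(z)$ are at most $Ccn$, and its predictable quadratic variation grows at rate at most $Ccn$. Moreover $cn\le\omega_n$, because $cn\kappa_n\le2cL^4/h^2\le1$. So Lemma \ref{EXP} gives a constant $C_1$ such that
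\[
\E\sup_{t\in[s,s']}G_t(z)\le C,\qquad\text{where }G_t(z)=\exp\frac{|M_t(z)-M_s(z)|}{C_1\omega_n}.
\]
The function $G_t$ is subharmonic on $D_0\cup\{\infty\}$. Bounding the Poisson kernel, we see that its maximum on $\{|z|=e^{h+1/n}\}$ is at most $Cn$ times its mean on $\{|z|=e^r\}$. By Fubini's theorem and Markov's inequality,
\[
\PP\Big(\sup_{t\in[s,s']}\|M_t-M_s\|_{h+1/n}>(m+3)LC_1\omega_n\Big)\le Cnc^{m+3}.
\]
For each $n\in\cN$, cut $[0,T]$ at the multiples of $1/\kappa_n$ into at most $Cn$ intervals. The exceptional probabilities sum to at most $CL^4h^{-2}c^{m+3}\le c^{m+2}$. Any time interval of length $x$ meets at most $2+\kappa_nx$ of these intervals, and the claim follows.
\end{proof}

\subsection{The drift term}
\begin{lemma}\label{DRIFT}
For $t<S$ and $r\in[h,\bs]$,
\begin{equation}\label{R}
\|R_t\|_r\lesssim\frac{\delta b}r+\frac{cb}{r^3}.
\end{equation}
Consequently $\|R_t\|_{\bs}\lesssim\delta^2$, and $\|R_t\|_{h+1/n}\lesssim\delta^2+\kappa_n\sqrt c$ for all $n\in\cN$.
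\end{lemma}
\begin{proof}
Let $|z|=e^r$ and drop the index $t$. By \eqref{W}, \eqref{APR} and \eqref{JUMP},
\begin{equation}\label{BETA}
\beta(z)=p(z)(1+D\psi(z))+\tO(cb/r^3),\qquad\text{where }p(z)=\fint\lambda(\theta)\ell(\theta,z)\,d\theta.
\end{equation}
Write $f_a=aH+E_a$. Since $E_a(\infty)=0$, we have $\fint E_{\bar a}(e^{-i\theta}z)\,d\theta=0$. Hence
\[
p(z)=\fint\lambda(\theta)a(\theta)H(e^{-i\theta}z)\,d\theta+\fint\big(\lambda(\theta)E_{a(\theta)}-\bar\lambda E_{\bar a}\big)(e^{-i\theta}z)\,d\theta.
\]
By \eqref{RATES} and Proposition \ref{PARTICLE}, the second integrand is $\tO(\delta\sqrt c\,w(e^{-i\theta}z)^2)$, so its average is $\tO(\delta\sqrt c/r)$. In the first integral, \eqref{FEED} gives
\[
\lambda(\theta)a(\theta)=|\Phi'(e^{\sigma+i\theta})|^{-\zeta}=\dot\tau\big(1-\zeta\re u(e^{\sigma+i\theta})\big)+\tO(\delta^2).
\]
As $u(\infty)$ is real, Schwarz's formula reads $\fint\re u(e^{\sigma+i\theta})H(e^{-i\theta}z)\,d\theta=u(e^\sigma z)$. Also $\fint|H(e^{-i\theta}z)|\,d\theta\lesssim1$ by \eqref{W}. Since $\delta\le b/r$ and $\sqrt c\le b$, we arrive at
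\[
p(z)=\dot\tau\big(1-\zeta u(e^\sigma z)\big)+\tO(\delta b/r).
\]
Insert this in \eqref{BETA}, and use $|D\psi(z)|\le1$ and $u(e^\sigma z)D\psi(z)=\tO(\delta b/r)$. The main term is $\dot\tau(1+D\psi(z)-\zeta u(e^\sigma z))=\dot\tau(1-Q\psi(z))$, which proves \eqref{R}.

At $r=\bs$, the right side of \eqref{R} is at most $\delta^2+\delta^3$. This gives the bound on $\|R_t\|_{\bs}$, and also the last claim when $n\le1/\bs$. If $n>1/\bs$, take $r=\max\{h,1/n\}$. We have $\delta b\le b^2/h\le2\sqrt c$ and $cb/h^2\le4\sqrt c$. So the right side of \eqref{R} is at most $6n\sqrt c$, and $n\le\kappa_n$ by \eqref{KAPPA}.
\end{proof}

\section{Convergence to a disk}\label{BULK}

\subsection{Continuous time}
\begin{proposition}\label{MAIN}
On $\Omega_0$ we have $S=T$ and, for all $t\le T$ and $n\in\cN$,
\begin{equation}\label{BLOCK}
\|\Delta_n\psi_t\|_h\lesssim\omega_n+\delta^2/\kappa_n.
\end{equation}
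\end{proposition}
\begin{proof}
Let $t\le S$ and write $\kappa=\kappa_n$. Apply $\Delta_n$ in Proposition \ref{DUH}, and use Lemmas \ref{DECAY}, \ref{MART} and \ref{DRIFT} to get
\[
\|\Delta_n\psi_t\|_h\lesssim e^{-\kappa t/C}(1+\kappa t)\,\omega_n+\int_0^te^{-\kappa s/C}\Big(\kappa(1+\kappa s)\,\omega_n+\delta^2+\kappa\sqrt c\Big)ds.
\]
Since $\sqrt c\le2\omega_n$, this proves \eqref{BLOCK} for $t\le S$. By \eqref{KAPPA},
\[
\omega_n\le\sqrt c\Big(1+\frac1{\bs n}\Big)=c^\nu\Big(b+\frac\delta n\Big),\qquad \frac{\delta^2}{\kappa_n}\le c^{\ve-\nu}\,\frac\delta n.
\]
Positive powers of $c$ beat powers of $L$, so $\|\Delta_n\psi_S\|_h\le\frac12(b+\delta/n)$ for all $n\in\cN$. By right-continuity, this is incompatible with $S<T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DISK}]
Work on $\Omega_0$ and let $t\le T$. By \eqref{BLOCK}, $\cT_t\le C$. So \eqref{CARA}, Lemma \ref{SUM} and \eqref{BLOCK} give, for $r\in[h,1]$,
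\[
\|\psi_t\|_r\lesssim\sqrt c\max_{n\le L^2/r}\sqrt{n/\kappa_n}+\delta^2.
\]
The ratio $n/\kappa_n$ equals $1$ if $\zeta<1$ and is at most $\min\{n,\bs^{-1/2}\}$ if $\zeta=1$. Taking $r=1$, we find that $|\cT_t-\tau_t|\lesssim\sqrt c+\delta^2$.

Given $|z|\ge1+c^{1/2-\ve}$, take $r=\min\{\log|z|,1\}$. Then $r\ge h$ and $1/r\le|z|/(|z|-1)$. The function $\hat\Phi_t(z)-z$ belongs to $\cH$, and $\|\psi_t\|_h\le1$. By the maximum principle and \eqref{BACK},
\[
|\hat\Phi_t(z)-z|\le C\|\psi_t\|_r\lesssim\sqrt c\,A(z)+\delta^2.
\]
Finally, $\delta^2=c^{1-2\nu}/\bs^2$, and the powers of $L$ are absorbed by $c^{-\nu}$.
\end{proof}

\subsection{Discrete time}
Let $\chi(x)=(e^{\alpha x}-1)/\alpha$, read as $x$ if $\alpha=0$. This is an increasing bijection from $[0,\infty)$ to $[0,n_\alpha)$, and $\chi(\tau_j^\disc)=cj$. Let $V_t$ count the jumps up to time $t$.

\begin{proposition}\label{CLOCK}
There is an event $\Omega_1\subseteq\Omega_0$ of probability at least $1-2c^{m+2}$ on which $|\chi(\cT_t)-cV_t|\lesssim\delta^2$ for all $t\le T$.
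\end{proposition}
\begin{proof}
Put $X_t=\chi(\cT_t)-cV_t$ and $v_t(\theta)=\log|\hat\Phi_t'(e^{\sigma+i\theta})|$. Since $\log|\hat\Phi_t'|$ is harmonic and vanishes at $\infty$, we have $\fint v_t(\theta)\,d\theta=0$. For $t<S$, \eqref{FEED} shows that $v_t=\tO(\delta)$. A particle at angle $\theta$ changes $X_t$ by
\[
e^{\alpha\cT_t}a_t(\theta)-c+O(c^2)=c(e^{-\alpha v_t(\theta)}-1)+O(c^2)=-\alpha cv_t(\theta)+\tO(c\delta^2).
\]
Also $\lambda_t(\theta)=\bar\lambda_t(1+\tO(\delta))$, so the drift of $X$ before $S$ is $\tO(\delta^2)$. The martingale part of $X_{t\wedge S}$ has jumps $\tO(c\delta)$ and predictable quadratic variation $\tO(c\delta^2)$. By Lemma \ref{EXP} and Markov's inequality, its supremum is $\tO(\sqrt c\,\delta)$ outside an event of probability $c^{m+2}$. It remains to note that $\sqrt c\le\delta$ and that $S=T$ on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DISC}]
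Choose $T<t_\zeta$ with $\chi(\tau_T)>N$. On $\Omega_1$, both $\cT_T-\tau_T$ and $\chi(\cT_T)-cV_T$ tend to $0$ with $c$, so $cV_T>N$. Thus, for $j\le N/c$, the $j$th jump occurs at a time $t_j\le T$. The bound on $\hat\Phi_j^\disc=\hat\Phi_{t_j}$ was obtained in the proof of Theorem \ref{DISK}. Proposition \ref{CLOCK} at time $t_j$ gives $|\chi(\cT_j^\disc)-\chi(\tau_j^\disc)|\lesssim\delta^2$. Since $\chi'\ge1/C$ on $[0,\tau_T+1]$, the bound on the capacity follows.
\end{proof}

\section{Gaussian fluctuations}\label{FL}
Consider the limit in Theorem \ref{FLUCT}. We use the previous sections with $\ve=1/12$, $\nu=\min\{\ve'/2,1/48\}$ and $m=1$. Then \eqref{SIG} holds, $\PP(\Omega_1)\to1$, and $\delta^2\le c^{1/2+\ve'}$. By Lemma \ref{DRIFT},
\begin{equation}\label{SMALLR}
\sup_{t<S}\|R_t\|_\sigma=o(\sqrt c).
\end{equation}

\subsection{The limit process}
For $q\in\R$ and a c\`adl\`ag path $x$ on $[0,T]$ with $x_0=0$, put
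\[
(\cL_qx)_t=e^{-q\tau_t}x_t+\int_0^t\dot\tau_s\,qe^{-q(\tau_t-\tau_s)}(x_t-x_s)\,ds.
\]
As in Proposition \ref{DUH}, this is the solution of $dy=dx-qy\,d\tau$ with $y_0=0$. It depends continuously on $(q,x)$ in the uniform norm, and
\begin{equation}\label{LQ}
\sup_t|(\cL_qx)_t|\le2\sup_t|x_t|\qquad\text{if }q\ge0.
\end{equation}
Define
\[
W_t(0)=\int_0^te^{-(\alpha+\eta/2)\tau_s}dB_s,\qquad W_t(k+1)=\sqrt2\int_0^te^{-(\alpha+\eta/2)\tau_s}dB_s(k)\quad(k\ge0).
\]
Then $\Gamma^\cp=\cL_\zeta W(0)$ and $\Gamma(k)=\cL_{1+(1-\zeta)k}W(k+1)$. By \eqref{LQ} and Doob's inequality, $\E\sup_{t\le T}|\Gamma_t(k)|\le C$ for all $k$. So the series for $\hat\Gamma_t$ converges in $\cH$, uniformly in $t\le T$, almost surely.

\subsection{Weak convergence}
We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Consider square-integrable martingales in $\R^d$, started at $0$, whose jumps are bounded by constants tending to $0$. Suppose that their predictable covariation matrices are continuous and converge in probability, at each time, to a continuous deterministic function. Then the martingales converge weakly to the continuous centred Gaussian process with independent increments having that covariance.

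\begin{proof}[Proof of Theorem \ref{FLUCT}]
On $\Omega_0$, Proposition \ref{DUH} says that, for all $t\le T$,
\begin{equation}\label{MODE}
\psi_t[k]=(\cL_{q(k)}M[k])_t+\int_0^te^{-q(k)(\tau_t-\tau_s)}R_s[k]\,ds.
\end{equation}

\emph{Finitely many coefficients.} For $t<S$ and $|z|=e$, it follows from \eqref{APR}, \eqref{RATES}, \eqref{JUMP} and Proposition \ref{PARTICLE} that $J_t(\theta,z)=\bar a_tH(e^{-i\theta}z)+o(c)$, uniformly. So the jumps of $M[0]$ are $\bar a_t+o(c)$ and, for fixed $k\ge1$, those of $M[k]$ are $2\bar a_te^{ik\theta}+o(c)$. They occur at rate $\bar\lambda_t(1+o(1))\,d\theta/(2\pi)$, and $\bar a_t^2\bar\lambda_t=ce^{-(2\alpha+\eta)\tau_t}$. The functions $1,\cos k\theta,\sin k\theta$ are orthogonal, and $\PP(S=T)\to1$. Hence the predictable covariation matrix of
\[
c^{-1/2}\big(M[0],\re M[1],\im M[1],\dots,\re M[K],\im M[K]\big)
\]
converges in probability to $\operatorname{diag}(1,2,\dots,2)\int_0^te^{-(2\alpha+\eta)\tau_s}ds$. Therefore $c^{-1/2}(M[k])_{k\le K}$ converges weakly to $(W(k))_{k\le K}$. Now $q(0)=\zeta$, and $q(k+1)\to1+(1-\zeta)k$ as $\sigma\to0$. By \eqref{SMALLR}, \eqref{MODE} and the continuity of $\cL$,
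\[
c^{-1/2}(\psi[0],\psi[1],\dots,\psi[K])\to(\Gamma^\cp,\Gamma(0),\dots,\Gamma(K-1))\quad\text{weakly}.
\]

\emph{The remaining coefficients.} Fix $r\in(0,1]$. Once $c$ is small and $\sigma\le r$, we have $|R_t[k]|\le\sqrt c\,e^{kr}$ for all $k$ and $t<S$, by \eqref{SMALLR}. By \eqref{JUMP}, the jumps of $M[k]$ are at most $Cce^{kr}/r$, so Doob's inequality gives $\E\sup_t|M_t[k]|\le C\sqrt c\,e^{kr}/r$. From \eqref{LQ} and \eqref{MODE} we deduce that
\[
\E\Big(1_{\Omega_0}\sup_{t\le T}\sum_{k>K}c^{-1/2}|\psi_t[k]|e^{-2kr}\Big)\le\frac C{r^2}e^{-Kr}.
\]
This tends to $0$ as $K\to\infty$, uniformly in $c$. As $r$ is arbitrary, the usual truncation argument \cite[Theorem 3.2]{Bil} shows that $c^{-1/2}\psi_t(z)$ converges weakly to $\Gamma_t^\cp+\hat\Gamma_t(z)/z$ in $D([0,T],\cH)$.

In particular, $\sup_{t\le T}\|\psi_t\|_r^2=o(\sqrt c)$ in probability for each $r>0$. The theorem follows because, by \eqref{BACK}, $\cT_t-\tau_t=\psi_t[0]$ and, on $\{|z|=e^r\}$,
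\[
\hat\Phi_t(z)-z=z(\psi_t(z)-\psi_t[0])+O(\|\psi_t\|_r^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{DISCFLUCT}]
Take $T$ and $t_j$ as in the proof of Theorem \ref{DISC}, and define $t(u)$ by $\chi(\tau_{t(u)})=u$. On $\Omega_1$ we have $\chi(\tau_{t_j})=\chi(\cT_{t_j})+o(1)=cj+o(1)$, uniformly in $j\le N/c$. So $t_{\lfloor u/c\rfloor}\to t(u)$ in probability, uniformly in $u\le N$. The limit in Theorem \ref{FLUCT} is continuous, so we may compose with this time change \cite[Section 14]{Bil} and obtain the limit $(\hat\Gamma_{t(u)})_{u\le N}$.

Along $t=t(u)$ we have $du=e^{-\eta\tau_t}dt$ and $e^{\alpha\tau_t}=1+\alpha u$. Hence $\Gamma_{t(u)}(k)$ solves the equation for $\Gamma_u^\disc(k)$, driven by the independent complex Brownian motions $\int_0^{t(u)}e^{-\eta\tau_s/2}dB_s(k)$. This identifies the limit, and shows also that the series for $\hat\Gamma^\disc$ converges.
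\end{proof}

\section{Appendix}

\subsection{Single-particle maps}
We need one classical fact \cite[Chapter 1]{Pom}, equivalent to Bieberbach's inequality $|a_2|\le2$. If $g(z)=z+B+O(1/z)$ is univalent on $D_0$, then every value omitted by $g$ lies within distance $2$ of $B$. By rescaling and the maximum principle, if $g(z)=z+B+O(1/z)$ is instead univalent on $\{|z-1|>d\}$, then
\begin{equation}\label{BIEB}
g\text{ omits only values within $2d$ of $1+B$},\qquad |g(z)-z-B|\le3d.
\end{equation}
Combining such bounds with reflection is a familiar way to study small hulls; compare \cite[Chapter 3]{Law}.

\begin{lemma}\label{LOCAL}
Let $F:D_0\to D_0$ be univalent with $F(z)/z\to e^a$ at $\infty$, where $a\ge0$. Suppose that $D_0\setminus F(D_0)\subseteq\{|z-1|\le d\}$ for some $d\in(0,1)$. Then
\begin{equation}\label{NEAR}
|z-1|\le|F(z)-1|+6d\qquad(z\in D_0).
\end{equation}
Moreover, if $d\,w(z)\le1/10$, then $f(z)=\log(F(z)/z)$ satisfies
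\begin{equation}\label{FH}
|f(z)-aH(z)|\le20\,a\,d\,w(z)^2,\qquad |Df(z)|\le8\,a\,w(z)^2.
\end{equation}
\end{lemma}
\begin{proof}
The inverse $G=F^{-1}$ is defined on $D_0\cap\{|z-1|>d\}$, where $|G(z)|\to1$ as $|z|\to1$. Note that $|1/\bar z-1|\ge|z-1|$ for $|z|\le1$. So reflection in the unit circle extends $G$ to a univalent function on $\{|z-1|>d\}$. The extension fixes $0$ and preserves the circle and each of its sides. Apply \eqref{BIEB} to $g=e^aG$. Taking $z=0$ gives $|B|\le3d$. Thus $|e^aG(z)-z|\le6d$, and $e^aG$ omits only values within $5d$ of $1$.

For $|\xi|\ge1$ we have $|\xi-1|\le|e^a\xi-1|$. So, if also $|\xi-1|>5d$, then $\xi=G(z)$ for some $z$, and $|\xi-1|\le|z-1|+6d$. For $\xi\in D_0$ this proves \eqref{NEAR}. For $|\xi|=1$ it shows that $F$ extends analytically across the arc $\{|\xi|=1,\,|\xi-1|>5d\}$, with $|F|=1$ there. Hence the measure $\mu$ in \eqref{HERG} is supported on $\{|e^{i\theta}-1|\le5d\}$.

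If $d\,w(z)\le1/10$, then $|z-1|\ge10d$, so $|z-e^{i\theta}|\ge|z-1|/2$ on the support of $\mu$. We obtain \eqref{FH} by integrating the identities
\[
H(e^{-i\theta}z)-H(z)=\frac{2z(e^{i\theta}-1)}{(z-e^{i\theta})(z-1)},\qquad (DH)(e^{-i\theta}z)=\frac{-2ze^{i\theta}}{(z-e^{i\theta})^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{PARTICLE}
Assume \eqref{PART}. Put $F_0(z)=z$ and $E_a=f_a-aH$. There is a constant $C=C(\Lambda)$ such that, whenever $0\le a'\le a$ and $\sqrt a\,w(z)\le1/C$,
\[
|E_a(z)-E_{a'}(z)|\le C(a-a')\sqrt a\,w(z)^2.
\]
In particular, $|E_a(z)|\le Ca^{3/2}w(z)^2$ and $|f_a(z)|\le Ca\,w(z)$.
\end{proposition}
\begin{proof}
Since $w\ge1/2$, we may assume that $a$ is small and positive. Let $\rho e^{i\varphi}\in P^{(a)}$. The function $e^{-i\varphi}F_a+e^{i\varphi}/F_a$ is univalent on $D_0$, has leading coefficient of modulus $e^a$, and omits both $-2$ and $\rho+1/\rho$. Hence $\rho+1/\rho+2\le4e^a$, which gives $\rho-1\le C\sqrt a$. By \eqref{PART}, both $P^{(a)}$ and $P^{(a')}$ lie in $\{|z-1|\le d\}$, with $d=C\sqrt a$.

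By nesting, $\tilde F=F_{a'}^{-1}\circ F_a$ maps $D_0$ into itself, and $\tilde F(z)/z\to e^{\tilde a}$ with $\tilde a=a-a'$. If $\tilde F$ omits $z\in D_0$, then $F_{a'}(z)\in P^{(a)}$, so $|z-1|\le7d$ by \eqref{NEAR}. Lemma \ref{LOCAL} therefore applies to $\tilde F$, with $7d$ in place of $d$. Writing $\tilde f=\log(\tilde F(z)/z)$ and $w=w(z)$, we get
\[
|\tilde f-\tilde aH(z)|\le C\tilde a\sqrt a\,w^2,\qquad |\tilde f|\le C\tilde aw.
\]
The factorization $F_a=F_{a'}\circ\tilde F$ gives
\[
E_a(z)-E_{a'}(z)=\big(\tilde f-\tilde aH(z)\big)+\big(f_{a'}(ze^{\tilde f})-f_{a'}(z)\big).
\]
Put $z_s=ze^{s\tilde f}$ for $s\in[0,1]$. As $\re\tilde f\ge0$, we have $|1/z_s-1/z|\le|\tilde f|\le1/(2w)$, so $w(z_s)\le2w$. By \eqref{FH}, the last bracket is at most
\[
|\tilde f|\sup_s|Df_{a'}(z_s)|\le C\tilde a\,a\,w^3\le C\tilde a\sqrt a\,w^2.
\]
The final assertions follow on taking $a'=0$.
\end{proof}

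\subsection{A multiplier inequality}
\begin{lemma}\label{MULT}
Let $(m_k)_{k\in I_n}$ have maximum modulus and total variation at most $V$. Then, for $g\in\cH$ and $r>0$, with an absolute constant $C$,
\[
\Big\|\sum_{k\in I_n}m_kg[k]z^{-k}\Big\|_r\le CV\log(2n)\,\|g\|_{r+1/n}.
\]
\end{lemma}
\begin{proof}
The sum equals $\fint K(\theta)g(e^{1/n+i\theta}z)\,d\theta$, where $K(\theta)=\sum_{k\in I_n}m_ke^{k(1/n+i\theta)}$. For $|\theta|\le\pi$, the partial sums of the geometric series $\sum_{k\in I_n}e^{k(1/n+i\theta)}$ are at most $C/(|\theta|+1/n)$. By Abel summation, $|K(\theta)|\le CV/(|\theta|+1/n)$, and so $\fint|K(\theta)|\,d\theta\le CV\log(2n)$.
\end{proof}

\subsection{An exponential martingale inequality}
The following is a form of Freedman's inequality \cite{Fre}.

\begin{lemma}\label{EXP}
Let $Z$ be a complex martingale started at $0$, obtained by compensating jumps that occur at a bounded rate. Suppose that its jumps are at most $\omega$ and that its predictable quadratic variation is at most $\omega^2$. Then $\E\exp(\sup_t|Z_t|/(4\omega))\le C$, with an absolute constant $C$.
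\end{lemma}
\begin{proof}
Let $X$ be one of $\pm\re Z/\omega$, $\pm\im Z/\omega$. Since $e^x-1-x\le x^2$ for $|x|\le1$, the process $\exp(X_t-\langle X\rangle_t)$ is a supermartingale. Hence $\PP(\sup_tX_t>x)\le e^{1-x}$, and so $\PP(\sup_t|Z_t|>2\omega x)\le4e^{1-x}$. Integrating this tail bound completes the proof.
\end{proof}

\end{document}
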